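\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm}{\thistheoremname}
\newenvironment{namedthm}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}{\end{genericthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
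\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}

\title[A removal lemma for polynomial equations]{A removal lemma for symmetric systems\\ of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \defn{$\Sym$-variety} is a family of varieties of $d$-dimensional arrays that is closed under permuting and deleting indices. We prove a removal lemma for every $\Sym$-variety, over every field: if most small subarrays of an array satisfy the equations, then, once a small proportion of the entries is discarded, the remaining entries satisfy every polynomial consequence of the whole system. We deduce that the induced hypergraph removal lemma holds when the finite set of colors is replaced by a complete variety over an algebraically closed field, and that this property characterizes complete varieties. For images of morphisms of $\GL$-varieties in characteristic~$0$ we obtain polynomial bounds.
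\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

Many systems of equations in the entries of a large matrix or tensor are produced from a few equations by relabeling the indices in all possible ways. Minors, Pl\"ucker relations, Cayley--Menger determinants and cocycle identities are of this kind. So are the conditions that exclude a subgraph from a graph. One would like to know how far the small subarrays of an array control its behavior with respect to such a system, uniformly in the size of the array.

When the system is invariant under the general linear group, a great deal is known. Draisma \cite{Dr} proved that finitely many orbits of equations always suffice set-theoretically. Bik, Draisma, Eggermont and Snowden \cite{BDES} went on to describe the solution sets, which they call $\GL$-varieties. Their shift theorem says that, after finitely many indices are fixed and one function is inverted, a $\GL$-variety becomes the product of a finite dimensional variety and an affine space. There is also a good theory for the symmetric group when each variable carries only one permuted index \cite{Co,AH,HS,NS,CDDEF}. With two or more permuted indices, noetherianity fails \cite[Example~3.8]{HS}. Indeed, every hereditary class of graphs is the solution set of such a system.

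For hereditary classes of graphs and hypergraphs, combinatorics supplies a local-to-global principle of a different kind. The removal lemma says that an object with few local violations is close to one with none. It began with the theorem of Ruzsa and Szemer\'edi on triangles \cite{RSz}. It was extended to hypergraphs in \cite{Go,NRS,RSk}, and to arbitrary hereditary properties in \cite{AS,RSc,AT}. In all of these results the entries come from a finite set.

In this paper we prove a removal lemma for arbitrary symmetric systems of polynomial equations, with entries in an arbitrary field. The main step is to show that a form of the shift theorem survives in this generality, away from a set of small measure.

\subsection{$\Sym$-varieties} \label{ss:intro-def}

Fix integers $d,r \ge 1$ and a countable noetherian ring $k$. For a set $V$, let $E(V)$ be the set of $d$-tuples of distinct elements of $V$, and put
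\[
R_V=k[z_{t,a} : t \in E(V),\ 1 \le a \le r], \qquad \bA_V=\Spec(R_V).
\]
An \defn{array} on $V$ is a $K$-point of $\bA_V$, where $K$ is a field equipped with a map from $k$. It has one \defn{entry} in $K^r$ for each $t \in E(V)$. An injection $\iota \colon W \to V$ induces a restriction map $\iota^* \colon \bA_V \to \bA_W$, written $x \mapsto x|_W$ when $W \subset V$.

\begin{namedthm}{Main definition}
A \defn{$\Sym$-variety} $X$ consists of a closed subset $X_V \subset \bA_V$ for each finite set $V$, such that $\iota^*(X_V) \subset X_W$ for every injection $\iota \colon W \to V$.
\end{namedthm}

We do not assume that $X$ is irreducible, or that finitely many orbits of equations define it. The countability of $k$ is no restriction: a family of this kind over any field is defined over a countable subfield.

\begin{example} \label{ex:triangle}
Take $d=2$ and $r=1$. The equations $z_{ij}z_{jl}z_{li}=0$ say that the non-zero entries contain no directed triangle. Using the equations $z_{ij}^2=z_{ij}$, one obtains any hereditary class of directed graphs in a similar way.
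\end{example}

\begin{example}
The off-diagonal parts of the tensors in a $\GL$-variety define a $\Sym$-variety, after taking closures. So do the matrices of squared distances between points of a quadratic space of fixed dimension, and the solutions of $z_{ij}z_{jl}=z_{il}$ in a linear algebraic group.
\end{example}

\subsection{Main results}

The \defn{support} of the variable $z_{t,a}$, or of the entry indexed by $t$, is the $d$-element set underlying $t$. Let $G$ be a collection of $d$-subsets of $V$. We say that an array $x$ on $V$ is \defn{consistent with $X$ on $G$} if the following holds: every polynomial that vanishes on $X_V$, and involves only variables with support in $G$, vanishes at $x$. Geometrically, the projection of $x$ to these coordinates lies in the closure of the projection of $X_V$. The polynomials in question may involve all of $V$, and their degrees are not bounded.

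\begin{namedthm}{Removal theorem}[Theorem~\ref{thm:removal}]
Let $X$ be a $\Sym$-variety and let $\eps>0$. There exist $N$ and $\delta>0$ with the following property. Let $x$ be an array, over any field, on a finite set $V$ with $|V| \ge N$. Suppose that $x|_W \in X_W$ for all but a $\delta$-proportion of the $N$-subsets $W \subset V$. Then $x$ is consistent with $X$ on a collection containing all but an $\eps$-proportion of the $d$-subsets of $V$.
\end{namedthm}

For Example~\ref{ex:triangle} this is the triangle removal lemma. In general one would like to fill in the discarded entries and obtain a point of $X_V$. This is not always possible, because the missing values may be forced to infinity. It turns out that nothing else can go wrong.

To say this precisely, let $Z$ be a variety over an algebraically closed field $K$. A \defn{$Z$-valued $\Sym$-variety} is a family of closed subsets $X_V \subset Z^{E(V)}$ compatible with restriction. We call it \defn{testable} if for each $\eps>0$ there are $N$ and $\delta>0$ such that any $x \in Z(K)^{E(V)}$ satisfying the hypothesis of the removal theorem can be made into a point of $X_V$ by changing at most an $\eps$-proportion of its entries.

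\begin{namedthm}{Repair theorem}[Theorems~\ref{thm:proper} and~\ref{thm:converse}]
The following are equivalent:
\begin{enumerate}[(a)]
\item The variety $Z$ is complete.
\item For all $d,p \ge 1$, every $Z^p$-valued $\Sym$-variety of $d$-dimensional arrays is testable.
\end{enumerate}
\end{namedthm}

When $Z$ is a finite set, (b) is the removal lemma for hereditary properties of colored directed hypergraphs. When $Z$ is a projective space, it applies to any symmetric system of multihomogeneous equations. For a finite system, the constants depend only on $\eps$ and the format of the equations, and not on their coefficients or on the characteristic (Corollary~\ref{cor:uniform}).

With the symmetry of the general linear group we can do much better. Neither completeness nor algebraic closure is needed, and the bounds are polynomial.

\begin{namedthm}{Repair theorem for $\GL$-varieties}[Theorem~\ref{thm:gl}]
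Let $K$ have characteristic~$0$, and let $\phi$ be a morphism from an affine $\GL$-variety to the space of $d$-tensors. There are constants $N$, $M$ and $c>0$ with the following property. If all but a $\delta$-proportion of the principal subtensors of size $N$ of a tensor $x$ are images of $K$-points under $\phi$, where $\delta<1$, then $x$ becomes such an image after at most an $M\delta^c$-proportion of its entries is changed.
\end{namedthm}

This applies to tensors of bounded partition rank, slice rank, strength or tensor rank, over any field of characteristic~$0$.

\subsection{The method}

We argue by contradiction. A sequence of counterexamples has a limit, which is a random prime ideal in infinitely many variables whose law is invariant under relabeling. We set aside some indices as a base, and attach to each set $S$ of at most $d$ other indices a finite tuple of entries, indexed by $S$ and the base. The smaller $S$ is, the more of the base it uses. Our shift theorem (Theorem~\ref{thm:shift}) says that, with high probability, all algebraic relations between this tuple and the entries not involving all of $S$ already come from the proper subsets of $S$.

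We then color $S$ by the prime ideal of relations among its data. There are countably many such ideals, so finitely many colors account for most of the measure. The removal lemma for finite palettes lets us repair the resulting coloring of a large finite array. The repaired coloring yields a point of $X_V$, but over an unrelated field, and its entries are not those of the original array. The specialization theorem (Theorem~\ref{thm:special}) closes this gap: by generic flatness, the new point specializes to the original array on almost all entries at once.

\subsection{Relation to earlier work}

We use the theorem of Austin and Tao \cite{AT} for finite palettes, and so we do not give a new proof of the classical removal lemma. Passing to an exchangeable limit and conditioning on a random base are established techniques; see \cite{Al,AT,ES}. The independence notion in \S\ref{s:shift} is modeled on the independent systems of stability theory \cite[Chapter~XII]{Sh}. The idea of shifting comes from \cite{Dr,BDES}, and \S\ref{s:gl} is an application of the structure theorems of \cite{BDES}.

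Several particular algebraic properties were known to be testable. Examples are bounded matrix rank \cite{KS} and reducibility of tensors \cite{JKSW}. There are also removal lemmas for semi-algebraic hypergraphs \cite{FPS}. These concern a different situation: the hypergraph is assumed to have an algebraic description, and the colors are finite in number. Here the array is arbitrary, and the property is algebraic.

\subsection{On the bounds}

The proof of the removal theorem uses compactness and gives no explicit values of $N$ and $\delta$. Polynomial bounds are impossible in this generality, already for triangles \cite{RSz}. We do not estimate the exponent $c$ in the theorem on $\GL$-varieties.

\subsection{Notation}

We write $[j]=\{1,\ldots,j\}$. A \defn{$j$-tuple} in $V$ always means an injection $[j] \to V$; there is one $0$-tuple. Varieties are separated and may be reducible. We also use the following:
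\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$k$] a countable noetherian ring
\item[$\bB$] a countably infinite set of base indices
\item[$B_j$] the finite part of $\bB$ used by sets of size $j$
\item[$P_S$, $P_{\partial S}$, $Q_S$] the polynomial rings of \S\ref{ss:flags}
\item[$\tp_x(s)$] the type of the tuple $s$ in the array $x$
\item[$U_{\fp}$] the set of types near $\fp$ defined in \S\ref{ss:types}
\end{description}

\section{Limits of arrays} \label{s:limits}

\subsection{The constructible topology}

Let $I$ be a countable set. We regard a point $\xi \in \bA_I$ as an array over its residue field, and write $\xi(f)$ for the value of $f \in R_I$. Conversely, any array on $I$ has an underlying point in $\bA_I$.

The ring $R_I$ is countable. Sending a prime ideal to its indicator function identifies $\bA_I$ with a closed subset of $\{0,1\}^{R_I}$, and thereby makes $\bA_I$ a compact metrizable space. The word ``Borel'' refers to this topology, while ``closed'' without qualification continues to refer to the Zariski topology. We call a subset \defn{constructible} if it is a finite Boolean combination of sets $\{\xi : \xi(f)=0\}$. The constructible sets are compact and open, and they generate the Borel $\sigma$-algebra. Each is the inverse image of a constructible subset of $\bA_W$ for some finite $W \subset I$.

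If $W$ is finite then $R_W$ is noetherian. Thus every closed subset of $\bA_W$ is constructible. Moreover, $\bA_W$ is countable, since each prime ideal is generated by a finite subset of a countable ring. In particular, every subset of $\bA_W$ is Borel.

\subsection{Exchangeable laws}

An \defn{exchangeable law} $\mu$ consists of a Borel probability measure $\mu_I$ on $\bA_I$ for each countable set $I$, such that $\iota^*$ carries $\mu_J$ to $\mu_I$ for every injection $\iota \colon I \to J$.

\begin{proposition} \label{prop:limit}
Let $x_n$ be an array on a finite set $V_n$, over a field $K_n$, with $|V_n| \to \infty$. After passing to a subsequence, there is an exchangeable law $\mu$ such that
\begin{equation} \label{eq:limit}
\Pr[\omega^* x_n \in C] \longrightarrow \mu_W(C)
\end{equation}
for every finite set $W$ and constructible set $C \subset \bA_W$. Here $\omega \colon W \to V_n$ is a uniformly random injection.
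\end{proposition}

\begin{proof}
There are countably many pairs $(m,C)$ with $C \subset \bA_{[m]}$ constructible. We can thus pass to a subsequence along which the left side of \eqref{eq:limit} always converges. The restriction of a uniformly random injection is uniformly random, so the limits are compatible with injections of finite sets. Since restriction maps are surjective, the limits define a finitely additive probability measure on the constructible subsets of $\bA_I$, for each countable $I$. By compactness, a constructible set is never a disjoint union of infinitely many non-empty constructible sets. The measure is therefore countably additive, and extends uniquely to the Borel sets. The uniqueness gives compatibility with all injections.
\end{proof}

\section{The shift theorem} \label{s:shift}

\subsection{Free tuples}

Let $L \subset M$ be subfields of a field $\Omega$, and let $y$ be a finite family of elements of $\Omega$. Write $I(y/M)$ for the ideal of polynomials over $M$ that vanish at $y$. We say that $y$ is \defn{free from $M$ over $L$} if $I(y/L)$ generates $I(y/M)$. Equivalently, the multiplication map $M \otimes_L L[y] \to \Omega$ is injective.

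\begin{lemma} \label{lem:free}
We have the following:
\begin{enumerate}[(a)]
\item If $y$ is free from $M$ over $L$, and $L \subset L' \subset M' \subset M$, then $y$ is free from $M'$ over $L'$.
\item Suppose that $M$ is the directed union of subfields $M_i$. Then $y$ is free from $M$ over some $M_i$.
\item Suppose further that each $M_i$ contains $L$. Then $y$ is free from $M$ over $L$ if and only if it is free from each $M_i$ over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $M' \otimes_L L[y]$ is contained in $M \otimes_L L[y]$, and so embeds in $\Omega$. Thus $I(y/M')$ is generated by $I(y/L)$, and therefore also by the larger set $I(y/L')$.

(b) The ideal $I(y/M)$ is finitely generated, and the coefficients of a finite generating set belong to some $M_i$.

(c) The ring $M \otimes_L L[y]$ is the union of the rings $M_i \otimes_L L[y]$.
\end{proof}

\subsection{Flags} \label{ss:flags}

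Fix a countably infinite set $\bB$. A \defn{flag} is a chain of finite subsets
\[
B_d \subset B_{d-1} \subset \cdots \subset B_0 \subset \bB.
\]
Suppose that a flag is given. Let $V$ be a finite set and let $S \subset V$ have size $j \le d$. We define three subalgebras of $R_{V \sqcup \bB}$, the last two only when $S$ is non-empty:
\begin{itemize}
\item $P_S$ is generated by the rings $R_{T \sqcup B_{|T|}}$ for $T \subset S$.
\item $P_{\partial S}$ is generated by the rings $P_T$ for $T \subsetneq S$.
\item $Q_S$ is generated by all variables whose support does not contain $S$.
\end{itemize}
The first two are polynomial rings in finitely many variables. If $T \subset V$ does not contain $S$ then $P_T \subset Q_S$. In particular, $P_{\partial S} \subset Q_S$.

For $\xi \in \bA_{V \sqcup \bB}$, let $y_S$ be the family of values at $\xi$ of the variables of $R_{S \sqcup B_j}$. Thus $\xi(P_S)=\xi(P_{\partial S})[y_S]$.

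\begin{definition}
For $S$ non-empty, the point $\xi$ is \defn{free at $S$} if $y_S$ is free from $\Frac \xi(Q_S)$ over $\Frac \xi(P_{\partial S})$. By convention, every point is free at $\emptyset$.
\end{definition}

By Lemma~\ref{lem:free}(c), this is a countable conjunction of conditions, each of which depends on the restriction of $\xi$ to a finite set. It is therefore a Borel condition. By Lemma~\ref{lem:free}(a), if $\xi$ is free at $S$ and $S \subset W \subset V$, then $\xi|_{W \sqcup \bB}$ is free at $S$.

\subsection{The theorem}

The following result replaces the shift theorem of \cite{BDES}. Part~(b) says that freeness can almost surely be read off from $S$ and the base.

\begin{theorem} \label{thm:shift}
Let $\mu$ be an exchangeable law and let $\eta>0$. There is a flag with the following properties. Let $V$ be finite, let $S \subset V$ have size at most $d$, and let $\xi \in \bA_{V \sqcup \bB}$ have law $\mu$.
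\begin{enumerate}[(a)]
\item With probability at least $1-\eta$, the point $\xi|_{S \sqcup \bB}$ is free at $S$.
\item Almost surely, if $\xi|_{S \sqcup \bB}$ is free at $S$ then so is $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose the sets $B_j$ by descending induction, starting with $B_d=\emptyset$. Suppose that $B_j$ has been chosen, where $j \ge 1$. Take $S=V=[j]$; the family $y_S$ is then already defined. For $B \subset \bB$, let $L(B)$ be the fraction field of the ring generated by the rings $\xi(R_{T \sqcup B})$, where $T \subset S$ has size $j-1$. Thus $L(\bB)=\Frac \xi(Q_S)$, and this field is the directed union of the fields $L(B)$ with $B$ finite.

For finite $B$, consider the event that $y_S$ is free from $L(\bB)$ over $L(B)$. By Lemma~\ref{lem:free}, these events are Borel, they increase with $B$, and their union is the whole space. We can therefore choose a finite set $B_{j-1} \supset B_j$ for which the event has probability at least $1-\eta$. However the remaining sets are chosen, we have
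\[
L(B_{j-1}) \subset \Frac \xi(P_{\partial S}) \subset L(\bB).
\]
By Lemma~\ref{lem:free}(a), the event implies that $\xi$ is free at $S$. This proves (a) for $S=V=[j]$, and the general case follows by exchangeability.

For (b), we may assume that $S$ is non-empty. Let $F$ be the event that $\xi$ is free at $S$, and let $F'$ be the event that $\xi|_{S \sqcup \bB}$ is free at $S$. We have seen that $F \subset F'$. Since $\bB$ is countably infinite, there is a bijection $\sigma \colon S \sqcup \bB \to V \sqcup \bB$ that fixes $S \sqcup B_0$ pointwise. It fixes the variables of $P_S$, and it matches the variables on the two sides whose supports do not contain $S$. Thus $F$ is the event that $\sigma^*\xi$ is free at $S$. As $\sigma^*\xi$ and $\xi|_{S \sqcup \bB}$ have the same law, $F$ and $F'$ have the same probability.
\end{proof}

\section{The specialization theorem} \label{s:special}

\subsection{Types} \label{ss:types}

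Fix a flag. Let $x$ be an array on $V \sqcup B$ over a field $K$, where $B_0 \subset B \subset \bB$. A $j$-tuple $s$ in $V$ with underlying set $S$, where $j \le d$, identifies $P_{[j]}$ with $P_S$. The \defn{type} of $s$ in $x$ is the prime ideal
\[
\tp_x(s)=\ker\big(P_{[j]} \cong P_S \xrightarrow{\ x\ } K\big) \in \Spec(P_{[j]}).
\]
There are only countably many types.

The types that occur in a limit of arrays need not occur in the arrays themselves. We therefore attach to each $\fp \in \Spec(P_{[j]})$ a constructible set $U_{\fp}$ containing it. If $j=0$, we put $U_{\fp}=V(\fp)$. Suppose that $j \ge 1$. The domain $P_{[j]}/\fp$ is finitely generated over its noetherian subring $P_{\partial [j]}/(\fp \cap P_{\partial [j]})$. By generic freeness \cite[Theorem~14.4]{Ei}, we can choose $h_{\fp} \in P_{[j]} \setminus \fp$ such that $(P_{[j]}/\fp)[1/h_{\fp}]$ is flat over this subring. We put
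\[
U_{\fp}=V(\fp) \setminus V(h_{\fp}).
\]

\subsection{Specializing a free point}

Let $\cG$ be a non-empty collection of subsets of $V$ of size at most $d$ that is closed under taking subsets. Let $P_{\cG}$ be the ring generated by the $P_S$ with $S \in \cG$. The point of the next theorem is that its hypothesis (b) concerns one set $S$ at a time, with sets $U_{\fp}$ that do not depend on $V$.

\begin{theorem} \label{thm:special}
Let $\xi \in \bA_{V \sqcup \bB}$, and let $x$ be an array on $V \sqcup B$ over $K$. Suppose that for each $S \in \cG$ the following hold:
\begin{enumerate}[(a)]
\item The point $\xi$ is free at $S$.
\item For some tuple $s$ with underlying set $S$, we have $\tp_x(s) \in U_{\fp}$, where $\fp=\tp_{\xi}(s)$.
\end{enumerate}
Then every element of $P_{\cG}$ that vanishes at $\xi$ also vanishes at $x$.
\end{theorem}

\begin{proof}
We must show that $\xi(f) \mapsto x(f)$ is a well-defined homomorphism $\xi(P_{\cG}) \to K$. We proceed by induction on the size of $\cG$. If $\cG=\{\emptyset\}$, this is hypothesis~(b). Otherwise, let $S$ be a maximal member of $\cG$ and put $\cG'=\cG \setminus \{S\}$. Let $s$ and $\fp$ be as in (b), and regard $h_{\fp}$ as an element of $P_S$ by means of $s$. Inside the residue field $\Omega$ of $\xi$, put
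\[
A=\xi(P_{\cG'}), \qquad \Lambda=\xi(P_{\partial S}), \qquad C=\xi(P_S)=\Lambda[y_S], \qquad h=\xi(h_{\fp}),
\]
and let $M=\Frac(A)$ and $L=\Frac(\Lambda)$.

Every proper subset of $S$ belongs to $\cG'$, and no member of $\cG'$ contains $S$. Thus $\Lambda \subset A \subset \xi(Q_S)$. By (a) and Lemma~\ref{lem:free}(a), the family $y_S$ is free from $M$ over $L$. Hence
\[
M \otimes_{\Lambda} C=M \otimes_L L[y_S]
\]
embeds in $\Omega$. Since $h \ne 0$, its localization $M \otimes_{\Lambda} C[1/h]$ does too. Now $C[1/h]$ is flat over $\Lambda$, by the choice of $h_{\fp}$. The ring
\[
D=A \otimes_{\Lambda} C[1/h]
\]
therefore embeds in $M \otimes_{\Lambda} C[1/h]$. We conclude that multiplication identifies $D$ with the subring $A[y_S,1/h]$ of $\Omega$, which contains $\xi(P_{\cG})$.

By induction, $\xi(f) \mapsto x(f)$ defines a homomorphism $A \to K$. By (b), the same rule defines a homomorphism $C \to K$ that does not kill $h$, and so extends to $C[1/h]$. The two homomorphisms agree on $\Lambda$. They therefore define a homomorphism $D \to K$, whose restriction to $\xi(P_{\cG})$ is the required map.
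\end{proof}

\section{The removal theorem} \label{s:removal}

\subsection{Finite palettes}

Let $C_0,\ldots,C_d$ be non-empty finite sets with $|C_d| \ge 2$. A \defn{coloring} $\gamma$ of a finite set $V$ assigns an element $\gamma(s) \in C_j$ to each $j$-tuple $s$ in $V$, for $0 \le j \le d$. Its restriction $\gamma|_W$ records the colors of all tuples in $W$. A class of colorings is \defn{hereditary} if it is closed under pullback along injections. We use the following theorem of Austin and Tao, which extends the work of R\"odl and Schacht \cite{RSc}.

\begin{theorem}[{\cite[\S 1.3]{AT}}] \label{thm:AT}
Let $\cH$ be a hereditary class of colorings and let $\eta>0$. There exist $N_1 \ge 1$ and $\delta_1>0$ with the following property. Let $\gamma$ be a coloring of a finite set $V$ with $|V| \ge N_1$, such that $\gamma|_W \in \cH$ for all but a $\delta_1$-proportion of the $N_1$-subsets $W$. Then there is a coloring $\gamma' \in \cH$ of $V$ such that $\gamma'|_S=\gamma|_S$ for all but an $\eta$-proportion of the $d$-subsets $S$.
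\end{theorem}

\subsection{The main theorem}

We now prove the theorem stated in the introduction.

\begin{theorem} \label{thm:removal}
Let $X$ be a $\Sym$-variety over $k$ and let $\eps>0$. There exist $N$ and $\delta>0$ with the following property. Let $K$ be a field over $k$, and let $x$ be an array over $K$ on a finite set $V$ with $|V| \ge N$. If $x|_W \in X_W$ for all but a $\delta$-proportion of the $N$-subsets $W \subset V$, then $x$ is consistent with $X$ on some collection $G$ of $d$-subsets with $|G| \ge (1-\eps)\binom{|V|}{d}$.
\end{theorem}

\begin{proof}
We may assume that $\eps<1$. Let $q$ be the number of tuples, of all lengths, in a $d$-element set, and put $\eta=\eps/(9q)$. Suppose that the theorem fails. We reach a contradiction in six steps.

\textit{\textbf{Step 1:} the limit.} For each $n$, choose an array $x_n$ on a set $V_n$ that is a counterexample for $N=n$ and $\delta=1/n$. Pass to a subsequence with a limit law $\mu$, as in Proposition~\ref{prop:limit}. Let $W$ be a finite set. For $n \ge |W|$, a uniformly random injection $\omega \colon W \to V_n$ can be chosen by first choosing a random $n$-subset to contain its image. Since $X$ is closed under restriction, we have $\Pr[\omega^*x_n \in X_W] \ge 1-1/n$. As $X_W$ is constructible, it follows that $\mu_W(X_W)=1$.

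\textit{\textbf{Step 2:} the palette.} Choose a flag by applying Theorem~\ref{thm:shift} to $\mu$ and $\eta$. Let $0 \le j \le d$. For $\xi \in \bA_{[j] \sqcup \bB}$, write $\tp(\xi)$ for the type of the tuple $(1,\ldots,j)$. Since there are countably many types, there is a finite set $T_j$ of them such that $\tp(\xi) \in T_j$ with probability at least $1-\eta$. Put $C_j=T_j \sqcup \{\ast\}$. Define a Borel function $c_j \colon \bA_{[j] \sqcup \bB} \to C_j$ by
\[
c_j(\xi)=\begin{cases}
\tp(\xi) & \text{if $\tp(\xi) \in T_j$ and $\xi$ is free at $[j]$,} \\
\ast & \text{otherwise.}
\end{cases}
\]
It takes the value $\ast$ with probability at most $2\eta$.

\textit{\textbf{Step 3:} the hereditary class.} Let $\gamma$ be a coloring of a finite set $V$. A \defn{witness} for $\gamma$ is a point $\xi \in \bA_{V \sqcup \bB}$ such that:
\begin{itemize}
\item $\xi|_V \in X_V$;
\item for each tuple $s$ with $\gamma(s) \ne \ast$, we have $\tp_{\xi}(s)=\gamma(s)$, and $\xi$ is free at the set underlying $s$.
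\end{itemize}
Let $\cH$ be the class of colorings that have a witness. It is hereditary, because both conditions pass to restrictions of $\xi$. Let $N_1$ and $\delta_1$ be given by Theorem~\ref{thm:AT} for $\cH$ and $\eta$.

A point $\xi \in \bA_{V \sqcup \bB}$ defines a coloring $\gamma_{\xi}$ of $V$ by $\gamma_{\xi}(s)=c_j((s \sqcup \mathrm{id})^*\xi)$. If $\xi$ has law $\mu$ then, by Step~1 and Theorem~\ref{thm:shift}(b), it is almost surely a witness for $\gamma_{\xi}$. Thus
\begin{equation} \label{eq:as}
\gamma_{\xi} \in \cH \quad \text{almost surely.}
\end{equation}

\textit{\textbf{Step 4:} constructible colors.} Let $q_1$ be the number of tuples of length at most $d$ in $[N_1]$. Choose $0<\theta \le \eta$ with $q_1\theta<\delta_1/2$. Borel sets can be approximated in measure by constructible sets. There is thus a function $c_j' \colon \bA_{[j] \sqcup \bB} \to C_j$ with constructible fibers that differs from $c_j$ with probability at most $\theta$. We may also arrange that
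\begin{equation} \label{eq:near}
c_j'(\xi)=\fp \in T_j \quad \Longrightarrow \quad \tp(\xi) \in U_{\fp}
\end{equation}
holds at every point. Indeed, the points where \eqref{eq:near} fails form a constructible set, on which $c_j'$ already differs from $c_j$ because $\fp \in U_{\fp}$. We redefine $c_j'$ to be $\ast$ there. Choose a finite set $B$ with $B_0 \subset B \subset \bB$ such that each $c_j'$ factors through $\bA_{[j] \sqcup B}$.

\textit{\textbf{Step 5:} coloring the finite arrays.} Given an injection $\beta \colon B \to V_n$, define a coloring $\gamma_{\beta}$ of $V_n$ as follows. A $j$-tuple $s$ that meets $\beta(B)$ has color $\ast$. Any other has color $c_j'((s \sqcup \beta)^*x_n)$. Let $a(\beta)$ be the proportion of $N_1$-subsets $W$ with $\gamma_{\beta}|_W \notin \cH$. Let $b(\beta)$ be the proportion of $d$-subsets that contain a tuple of color $\ast$.

Choose $\beta$ and an injection $\omega \colon [N_1] \to V_n$ uniformly and independently. Their images are disjoint with probability tending to~$1$, and, given this, $\omega \sqcup \beta$ is a uniformly random injection. In that case, whether $\omega^*\gamma_{\beta}$ belongs to $\cH$ is a constructible condition on $(\omega \sqcup \beta)^*x_n$. We may thus apply \eqref{eq:limit}. In the limit, the coloring of $[N_1]$ defined by the $c_j'$ agrees with $\gamma_{\xi}$ outside an event of probability at most $q_1\theta$. Using \eqref{eq:as}, and arguing in the same way for $b$, we find
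\[
\lim_n \mathbf{E}[a(\beta)] \le q_1\theta<\delta_1/2, \qquad
\lim_n \mathbf{E}[b(\beta)] \le q(2\eta+\theta)<4q\eta.
\]
By Markov's inequality, for large $n$ each of the events $a(\beta)>\delta_1$ and $b(\beta)>8q\eta$ has probability less than $1/2$. Fix such an $n$ with $|V_n| \ge \max(N_1,d)$, and fix $\beta$ for which neither event occurs.

\textit{\textbf{Step 6:} specialization.} Theorem~\ref{thm:AT} gives a coloring $\gamma' \in \cH$ of $V_n$ close to $\gamma_{\beta}$. Let $\xi \in \bA_{V_n \sqcup \bB}$ be a witness for $\gamma'$. Let $G$ consist of the $d$-subsets $S$ such that $\gamma'|_S=\gamma_{\beta}|_S$ and no tuple in $S$ has color $\ast$. The proportion of $d$-subsets outside $G$ is at most $\eta+8q\eta \le \eps$. In particular, $G$ is non-empty. Let $\cG$ be the collection of all subsets of members of $G$.

Put $V=V_n \setminus \beta(B)$. The members of $\cG$ are subsets of $V$. Regard $x_n$ as an array on $V \sqcup B$ by means of $\beta$. Let $s$ be a tuple whose underlying set $S$ belongs to $\cG$, and let $\fp=\gamma'(s)=\gamma_{\beta}(s)$. Since $\xi$ is a witness, $\xi|_{V \sqcup \bB}$ is free at $S$, and $s$ has type $\fp$ in it. By \eqref{eq:near}, the type of $s$ in $x_n$ belongs to $U_{\fp}$. Theorem~\ref{thm:special} therefore applies to $\xi|_{V \sqcup \bB}$ and $x_n$.

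Now let $f$ be a polynomial that vanishes on $X_{V_n}$ and involves only variables with support in $G$. Then $f \in P_{\cG}$, and $\xi(f)=0$ because $\xi|_{V_n} \in X_{V_n}$. Hence $f$ vanishes at $x_n$. This shows that $x_n$ is consistent with $X$ on $G$, contrary to the choice of $x_n$.
\end{proof}

\section{The repair theorem} \label{s:repair}

\subsection{Monotone varieties}

We say that a $\Sym$-variety $X$ is \defn{monotone} if each $X_V$ is closed under replacing any entry by zero.

\begin{corollary} \label{cor:monotone}
In Theorem~\ref{thm:removal}, suppose that $X$ is monotone. Then $x$ can be made into a point of $X_V$ by replacing at most an $\eps$-proportion of its entries by zero.
\end{corollary}

\begin{proof}
Let $\pi \colon \bA_V \to \bA_V$ set the entries with support outside $G$ to zero. If $f$ vanishes on $X_V$ then so does $f \circ \pi$, which involves only variables with support in $G$. Thus $f$ vanishes at $\pi(x)$.
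\end{proof}

\subsection{Complete palettes}

We work over $k$, so that the constants are uniform in the field.

\begin{theorem} \label{thm:proper}
Let $Z$ be a proper $k$-scheme, let $X_V \subset Z^{E(V)}$ be closed subsets compatible with restriction, and let $\eps>0$. There exist $N$ and $\delta>0$ with the following property. Let $K$ be an algebraically closed field over $k$, let $|V| \ge N$, and let $x \in Z(K)^{E(V)}$. If $x|_W \in X_W$ for all but a $\delta$-proportion of the $N$-subsets $W$, then some $K$-point of $X_V$ agrees with $x$ in all but an $\eps$-proportion of the entries.
\end{theorem}

\begin{proof}
Let $Z'$ be the disjoint union of the members of a finite affine open cover of $Z$, and embed $Z'$ as a closed subscheme of $\bA^r_k$. The inverse images $X_V' \subset (Z')^{E(V)}$ of the $X_V$ form a $\Sym$-variety $X'$. Take $N$ and $\delta$ from Theorem~\ref{thm:removal} for $X'$.

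Lift $x$, entry by entry, to an array $x'$ with values in $Z'(K)$. The theorem gives a large collection $G$ on which $x'$ is consistent with $X'$. Let $E_G \subset E(V)$ be the set of tuples with support in $G$, and write $p$ for the projection to the factors indexed by $E_G$. Then $p(x')$ lies in the closure of $p(X_V')$. By continuity, $p(x)$ lies in the closure of $p(X_V)$. Since $Z$ is proper, $p(X_V)$ is closed. The fiber of $X_V$ over the $K$-point $p(x)$ is thus a non-empty scheme of finite type over $K$, and so it has a $K$-point.
\end{proof}

A complete variety over an algebraically closed field, together with the countably many closed sets $X_{[n]}$, is defined over a countable subfield. Theorem~\ref{thm:proper} thus gives the implication (a)$\Rightarrow$(b) of the repair theorem. Taking $k$ to be a polynomial ring over $\bZ$ gives the following statement.

\begin{corollary} \label{cor:uniform}
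Given integers $d,r,m,e$ and $\eps>0$, there exist $n_0$ and $\delta'>0$ with the following property. Let $K$ be any algebraically closed field. Let $F$ be a set of multihomogeneous forms on $(\bP^r_K)^{E([m])}$, of degree at most $e$ in each factor. Let $n \ge n_0$, and let $x \in \bP^r(K)^{E([n])}$ be such that $\iota^*x$ is a zero of $F$ for all but a $\delta'$-proportion of the injections $\iota \colon [m] \to [n]$. Then one can change at most $\eps n^d$ entries of $x$ so that this holds for every $\iota$.
\end{corollary}

\begin{proof}
We may assume that the forms of each multidegree in $F$ are linearly independent. Then $F$, padded with zero forms, is a specialization of one universal system with indeterminate coefficients. Let $k$ be the polynomial ring over $\bZ$ in these coefficients. Let $X_V$ be the zero locus of all relabelings of the universal system by injections $[m] \to V$, and let $N$ and $\delta$ be given by Theorem~\ref{thm:proper}. The proportion of $N$-subsets that contain the image of a violating injection is at most $N^m\delta'$. We can thus take $n_0=\max(N,m)$ and $\delta'=\delta/N^m$.
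\end{proof}

\subsection{The converse}

We finish the proof of the repair theorem.

\begin{theorem} \label{thm:converse}
Let $Z$ be a variety over an algebraically closed field $K$ that is not complete. Then there is a $Z^2$-valued $\Sym$-variety, with $d=2$, that is not testable.
\end{theorem}

\begin{proof}
First let $Z=\bA^1$. Write the entries as $(u_{ij},w_{ij})$, and let $X$ be defined by
\[
u_{ij}=u_{il}, \qquad w_{ij}(u_{ij}-u_{ji})=1.
\]
Let $n$ be even, and let $a_1,\ldots,a_n \in K$ be a sequence that takes each of its values exactly twice. Define $x$ by $u_{ij}=a_i$, with $w_{ij}=(a_i-a_j)^{-1}$ if $a_i \ne a_j$, and $w_{ij}=0$ otherwise. The proportion of $N$-subsets $W$ with $x|_W \notin X_W$ is at most $\binom{N}{2}/(n-1)$, which tends to~$0$. On the other hand, a point of $X_{[n]}$ has $u_{ij}=b_i$ with the $b_i$ distinct. Thus $b_i \ne a_i$ for at least half of the indices $i$, and the point differs from $x$ in at least half of its entries.

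In general, $Z$ is a dense open subset of a complete variety $\overline{Z}$, by Nagata's theorem. By Chow's lemma and hyperplane sections, there is an irreducible curve in $\overline{Z}$ that meets both $Z$ and its complement. Its intersection $C$ with $Z$ is an affine curve that is closed in $Z$. Choose a finite surjective morphism $C \to \bA^1$. The arrays with values in $C^2$ whose images lie in $X$ form a $Z^2$-valued $\Sym$-variety. Any lifts of the above arrays $x$ show that it is not testable.
\end{proof}

\section{$\GL$-varieties} \label{s:gl}

\emph{In this section, $K$ is a field of characteristic~$0$, not necessarily algebraically closed.}

\subsection{Background}

We follow the notation of \cite{BDES}. Let $\bV=\bigcup_n K^n$ be the standard representation of $\GL=\bigcup_n \GL_n(K)$. An affine $\GL$-variety $X$ is the spectrum of a reduced algebra that is a polynomial representation of $\GL$ and is generated by finitely many orbits. It has finite dimensional instances $X\{K^n\}$, and a linear map $\ell \colon K^m \to K^n$ induces $\ell^* \colon X\{K^n\} \to X\{K^m\}$. Morphisms of $\GL$-varieties commute with these maps. We regard $X\{K^n\}$ as a subvariety of $X$ by means of the projection $\bV \to K^n$.

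The shift $\Sh_m(X)$ has instances $X\{K^m \oplus K^n\}$. Equivalently, it is $X$ with the action of the subgroup $G(m) \cong \GL$ that moves only the coordinates after the first $m$. For a tuple of partitions $\ul{\kappa}$, the affine space $\bA^{\ul{\kappa}}$ is the spectrum of the symmetric algebra on the corresponding sum of Schur functors of $\bV$. The tuple is \defn{pure} if its partitions are non-empty. We use the following four results.

\begin{enumerate}
\item[(N)] The closed $\GL$-subvarieties of an affine $\GL$-variety satisfy the descending chain condition \cite{Dr}.
\item[(S)] If $Z$ is a non-empty affine $\GL$-variety, there are an integer $m$ and a non-zero function $h$ on $Z\{K^m\}$ such that $\Sh_m(Z)[1/h] \cong Z\{K^m\}[1/h] \times \bA^{\ul{\kappa}}$ over $Z\{K^m\}[1/h]$, with $\ul{\kappa}$ pure \cite[\S 5.1]{BDES}.
\item[(E)] A morphism to $\bA^{\ul{\kappa}}$ from a closed $\GL$-subvariety of an affine $\GL$-variety extends to the ambient variety \cite[\S 6.3]{BDES}.
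\item[(D)] Given a morphism $X \to Z$, there are finite partitions of $X$ and $Z$ into locally closed $\GL$-stable strata, such that each stratum $X_i$ maps onto a stratum $Z_j$. Moreover, for some $m_0$, each $X_i$ is covered by the $\GL$-translates of finitely many $G(m_0)$-stable open subsets $U$ of the following kind. The set $U$ maps onto an open subset $U'$ of $Z_j$, and $U \to U'$ is $G(m_0)$-equivariantly isomorphic to a map
\[
\psi \times \pi \colon C \times \bA^{\ul{\nu}} \to C' \times \bA^{\ul{\nu}'}.
\]
Here $\psi$ is a morphism of finite dimensional varieties, the tuples are pure, and $\pi$ is a projection \cite[\S\S 7.1--7.3]{BDES}.
\end{enumerate}

\subsection{The theorem}

Let $\bT=\Spec \Sym(\bV^{\otimes d})$. For a finite set $V$, the $K$-points of $\bT\{K^V\}$ are the tensors $x \colon V^d \to K$; repeated indices are now allowed. Fix a morphism $\phi \colon X \to \bT$ of affine $\GL$-varieties, and let $Y_V$ be the image under $\phi$ of the set of $K$-points of $X\{K^V\}$. These sets are stable under the maps $\ell^*$. Let $\dist(x,Y)$ be the least proportion of entries in which $x$ differs from an element of $Y_V$, or $1$ if $Y_V$ is empty.

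\begin{theorem} \label{thm:gl}
There are constants $N$, $M$ and $c>0$ with the following property. Let $x$ be a tensor on a set $V$ with $|V| \ge N$, and let $\delta$ be the proportion of $N$-subsets $W$ with $x|_W \notin Y_W$. Then $\dist(x,Y) \le M\delta^c$.
\end{theorem}

We first show that membership in $Y$ is generically decided by one subtensor.

\begin{lemma} \label{lem:chart}
Let $Z \subset \bT$ be a non-empty closed $\GL$-subvariety. For all sufficiently large $m$, there is a function $h$ as in \textup{(S)} with the following further property. If $n \ge m$ and $z$ is a $K$-point of $Z\{K^n\}$ with $h(z) \ne 0$ and $z|_{[m]} \in Y_{[m]}$, then $z \in Y_{[n]}$.
\end{lemma}

\begin{proof}
Apply (D) to $\phi^{-1}(Z) \to Z$, where the source has its reduced structure. One of the finitely many strata of $Z$, say $Z_0$, has non-empty interior. Choose $m_1 \ge m_0$ and a non-zero function $h_0$ on $Z\{K^{m_1}\}$ such that $Z[1/h_0] \subset Z_0$. Applying (S) to $\Sh_{m_1}(Z)[1/h_0]$, we obtain $m \ge m_1$ and a multiple $h$ of $h_0$ that satisfies (S) for $Z$. A shift of a product as in (S) is again such a product, so $m$ can be increased at will.

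Let $z$ be as in the statement, and write $z|_{[m]}=\phi(a)$ with $a$ a $K$-point of $X\{K^m\}$. Both $z$ and $\phi(a)$ belong to $Z_0$. Thus $a$ lies in a stratum $X_i$ over $Z_0$, and $ga \in U$ for some $g \in \GL$ and some $U \to U'$ as in (D).

Let $\tau$ denote truncation to the first $m_0$ coordinates. It is the limit, as $t \to 0$, of scaling the later coordinates by $t$. This scaling is respected by $G(m_0)$-equivariant isomorphisms. Hence $\tau$ preserves $U$ and $U'$, and acts on them as the projections to $C \times \{0\}$ and $C' \times \{0\}$. In particular, $\tau(ga) \in U$.

We have $\tau(ga)=\ell^*a$ for some linear map $\ell \colon K^{m_0} \to K^m$. All points of the form $\ell^*a$ lie in the closure of $X_i$, and $U$ is open in this closure. The condition $\ell^*a \in U$ is therefore open in $\ell$. As $K$ is infinite, it holds for an injective $\ell$ defined over $K$. Applying a change of basis of $K^m$ to both $a$ and $z$, we may thus assume that $\tau a \in U$.

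Now $\tau z=\phi(\tau a)$ belongs to $U'$. It is a limit of $G(m_0)$-translates of $z$, which lie in $Z_0$. Since $U'$ is open in $Z_0$ and $G(m_0)$-stable, it follows that $z \in U'$. In the coordinates of (D), we have $\tau a=(p,0)$ and $z=(\psi(p),w)$, with $p$ and $w$ defined over $K$. As $\pi$ is a projection, $z$ is the image of a $K$-point of $U$. Restricting this point to $K^n$ shows that $z \in Y_{[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
For a closed $\GL$-subvariety $Z \subset \bT$, let $\delta_N(x,Z)$ be the proportion of $N$-subsets $W$ with $x|_W \notin Y_W \cap Z\{K^W\}$. This quantity is non-decreasing in $N$. We prove that for each $Z$ there are constants such that
\begin{equation} \label{eq:gl}
\dist(x,Y) \le M\,\delta_N(x,Z)^c \qquad \text{whenever } |V| \ge N.
\end{equation}
The theorem is the case $Z=\bT$. If $Z$ is empty then $\delta_N(x,Z)=1$, and there is nothing to prove. By (N), we may assume that $Z$ is non-empty and that the claim holds for all proper closed $\GL$-subvarieties of $Z$.

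Take $m$ and $h$ from Lemma~\ref{lem:chart}, and let $Z' \subsetneq Z$ be the zero locus of the orbit of $h$. Increasing $m$, with $h$ fixed, we may assume that \eqref{eq:gl} holds for $Z'$ with constants $m$, $M'$ and $c'$. Put $N=m+d$ and $\delta=\delta_N(x,Z)$. Call an $m$-subset $W$ an \defn{anchor} if $x|_W$ belongs to $Y_W \cap Z\{K^W\}$ but not to $Z'\{K^W\}$. Let $\alpha$ be the proportion of $m$-subsets that are anchors.

First suppose that $\alpha \le \sqrt{\delta}$. Then $\delta_m(x,Z') \le \delta+\alpha \le 2\sqrt{\delta}$, and so $\dist(x,Y) \le M'(2\sqrt{\delta})^{c'}$.

Now suppose that $\alpha>\sqrt{\delta}$. Given an anchor $W$, call a $d$-subset $S$ of $V \setminus W$ \defn{good} if $x|_{W \cup S}$ belongs to $Z\{K^{W \cup S}\}$. By averaging, there is an anchor $W$ for which the proportion of sets that are not good is at most $\delta/\alpha \le \sqrt{\delta}$. Since $x|_W$ is not in $Z'$, we have $h(\ell^*(x|_W)) \ne 0$ for some linear map $\ell \colon K^m \to K^W$, and hence for some isomorphism $\ell$. We use it to identify $K^W$ with $K^m$. Let
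\[
\theta \colon Z\{K^m\}[1/h] \times \bA^{\ul{\kappa}} \to \Sh_m(Z)[1/h]
\]
be the isomorphism of (S). Lift $h$ to $\bT\{K^m\}$. By (E), the second component of $\theta^{-1}$ extends to a morphism $\rho \colon \Sh_m(\bT)[1/h] \to \bA^{\ul{\kappa}}$. Evaluating these morphisms on $K^{V \setminus W}$, we obtain a $K$-point
\[
x'=\theta(x|_W,\rho(x)) \in Z\{K^V\}.
\]
We have $x'|_W=x|_W$, and so $x' \in Y_V$ by Lemma~\ref{lem:chart}. Since $\theta$ and $\rho$ commute with restriction, we also have $x'|_{W \cup S}=x|_{W \cup S}$ for every good $S$.

Finally, choose $t \in V^d$ uniformly, and extend the set of its indices outside $W$ uniformly at random to a $d$-subset $S$ of $V \setminus W$. By symmetry, $S$ is uniformly distributed. The tensors $x$ and $x'$ agree at $t$ whenever $S$ is good. Thus $\dist(x,Y) \le \sqrt{\delta}$. The two cases together give \eqref{eq:gl}, with $c=\min(c',1)/2$.
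\end{proof}

\section{Examples and applications} \label{s:examples}

\subsection{Dense systems of equations}

The removal theorem also applies to systems without any symmetry, since their coefficients form an array. Fix $d$ and $p$, and introduce an unknown $u_s \in \bP^p$ for each tuple $s$ in $V$ of length at most $d$. Suppose that for each $t \in E(V)$ we are given a multihomogeneous equation $F_t=0$, of a fixed multidegree, in the unknowns $u_s$ whose indices occur in $t$. The coefficients of the different equations may be unrelated.

The solvable systems form a monotone $\Sym$-variety over $\bZ$: it is closed because projective space is proper, and replacing an equation by zero preserves solvability. By Corollary~\ref{cor:monotone}, if the subsystem on a random $N$-subset is solvable over an algebraically closed field $K$ with probability at least $1-\delta$, then all but an $\eps$-proportion of the equations have a common solution over $K$. The constants depend only on $\eps$, $d$, $p$ and the multidegree.

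\subsection{Tensor decompositions}

A $d$-tensor has partition rank at most $p$ if it is a sum of $p$ terms, each a product of two tensors in complementary non-empty sets of arguments. There are finitely many ways to choose these sets. The tensors in question are thus the images of the $K$-points of a finite disjoint union of spaces $\bA^{\ul{\kappa}}$ under one morphism.

Theorem~\ref{thm:gl} now gives a test for this property over any field of characteristic~$0$. A tensor of partition rank at most $p$ has no subtensor of larger partition rank. If, on the other hand, more than an $\eps$-proportion of the entries must be changed to reach partition rank at most $p$, then a random principal subtensor of size $N$ has partition rank greater than $p$ with probability at least $(\eps/M)^{1/c}$. So the number of entries one needs to inspect is polynomial in $1/\eps$, whatever the size of the tensor. The same reasoning applies to slice rank, to strength, and to the mixed decompositions considered in \cite[\S 1.5]{BDES}.

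\subsection{The repair theorem fails over the reals}

Theorem~\ref{thm:removal} holds over $\bR$, but Theorem~\ref{thm:proper} does not. Let $Z$ be the product of the projective quadrics with affine equations $u^2+v^2=1$ and $t^2+w^2+y^2=4$. It has no real points at infinity. Take $d=2$, and let $X$ be defined by the homogenizations of
\[
t_{ij}=t_{i'j'}, \qquad u_{ij}=u_{il}, \qquad (u_{ij}-u_{ji})^2=t_{ij}^2+w_{ij}^2.
\]
Put $u_{ij}=i/n$ and $t_{ij}=n^{-1/2}$ for distinct $i,j \in [n]$. The other coordinates can be chosen real, in such a way that the last equation holds whenever $|i-j| \ge \sqrt{n}$. For fixed $N$, the proportion of $N$-subsets on which this array violates an equation tends to~$0$. However, a real point of $X_{[n]}$ gives $n$ numbers in $[-1,1]$ with mutual distances at least $|t_{12}|$, and so $|t_{ij}| \le 2/(n-1)$ for all $i,j$. For $n \ge 6$, it therefore differs from our array in every entry.

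\end{document}
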